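# Onset of the bond-order density wave of bosons in a strongly dimerized optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bosons with nearest-neighbour repulsion $V$ in a one dimensional lattice with alternating hoppings $t_1>t_2$. Numerical work has found a bond-order density wave (BODW) insulator in this system at quarter filling. We prove that, for every $\epsilon>0$ and sufficiently strong dimerization, this phase exists already for $V\ge(4+\epsilon)t_2$. We also obtain the exact limit of its gap, in units of $t_2$, as a function of $V/t_2$. The limit is positive precisely for $V>4t_2$, and it opens with the Berezinskii-Kosterlitz-Thouless essential singularity. The results hold for hardcore bosons, and for softcore bosons with any onsite repulsion $U>0$ and any finite occupation cutoff.

## I. Introduction

Optical lattices allow the hopping and the interactions of ultracold bosons to be tuned separately. Superlattices produce arrays of double wells [1], and dipolar atoms add a repulsion between neighbouring sites [2]. Together these give the dimerized extended Bose-Hubbard model.

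Hayashi, Mondal, Mishra and Das [3] studied this model with the density matrix renormalization group (DMRG). At quarter filling they found an insulator in which the density and the bond energy both oscillate with period four, and named it the BODW phase. Their gap scaling indicated a Berezinskii-Kosterlitz-Thouless (BKT) transition, at $V_c\approx0.42\,t_1$ for $t_2=0.1\,t_1$. Later numerical work found further BODW phases for longer-ranged interactions and examined their topology [4].

An analytical estimate of the boundary is available from the strong-coupling method that Mila and Totsuka developed for magnetization plateaus [5]. One keeps two states per double well and arrives at an XXZ chain. This does not establish an insulator, however. The discarded terms are extensive, and a small error per site can round off the cusp in the energy that defines a plateau. Rigorous stability results start from a classical ground state [6] or assume a Peierls condition [7]. Such conditions are not known near the transition, where the correlation length diverges. To our knowledge, the phase has not previously been established in this region.

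In this paper we prove that the BODW phase exists throughout the region predicted by the XXZ chain, however close to its edge. We also determine the limiting plateau edges and modulation amplitudes. The proof uses no expansion. If the plateau were absent, a sequence of weak measurements could localize excess charge at almost no cost in energy. That piece of the chain could then be cut out and repeated, giving an XXZ state below the Bethe ansatz energy.

Section II introduces the model and the published results that we use. Section III contains the theorem and its proof, and Sec. IV our conclusions.

## II. Model and approach

The Hamiltonian is

$$
H=-t_1\sum_{i\ \rm odd}B_i-t_2\sum_{i\ \rm even}B_i+\frac U2\sum_i n_i(n_i-1)+V\sum_i n_in_{i+1},
\tag{1}
$$

with $B_i=a_i^\dagger a_{i+1}+{\rm H.c.}$ We set $t_1=1$ and $\delta=t_2$. Each site holds at most $n_{\max}<\infty$ bosons, and $n_{\max}=1$ is the hardcore case.

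We work in the thermodynamic limit. A ground state is a periodic state that minimizes the energy density of $H-\mu N$. Let $\mu^\pm$ be the one-sided derivatives of the ground state energy per site at density $\rho=1/4$. The gap $\Delta=\mu^+-\mu^-$ is the width of the plateau in $\rho(\mu)$.

Sites $2j-1$ and $2j$ form cell $j$, with particle number $N_j$. Define

$$
A_j=(a_{2j-1}-a_{2j})^\dagger(a_{2j-1}-a_{2j})+\frac U2\sum_{i=2j-1,2j}n_i(n_i-1)\ \ge0 .
$$

Its kernel is spanned by the empty cell $|0\rangle$ and the one-particle bonding state $|1\rangle$. With $\mu=-1+\delta\nu$ and $g=V/4\delta$,

$$
\frac{H-\mu N}{\delta}=\sum_j\Big[\frac{A_j}{\delta}-B_{2j}+4g\,(n_{2j-1}n_{2j}+n_{2j}n_{2j+1})-\nu N_j\Big].
\tag{2}
$$

Restricting to $\ker A_j$ gives, with $b_j=|0\rangle\langle1|_j$,

$$
K_{\rm XXZ}=\sum_j\Big[-\tfrac12(b_j^\dagger b_{j+1}+{\rm H.c.})+gN_jN_{j+1}-\nu N_j\Big].
\tag{3}
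$$

This is the XXZ chain with $S^z_j=N_j-\frac12$, anisotropy $g$ and field $\nu-g$. We use five published results.

**(F1) Bethe ansatz** [8]. The XXZ magnetization vanishes exactly when $|\nu-g|\le h_c(g)$. Here $h_c=0$ for $0<g\le1$, and

$$
h_c(g)=\sinh\lambda\sum_{n\in\mathbb Z}\frac{(-1)^n}{\cosh n\lambda}>0\qquad\text{for } g=\cosh\lambda>1 .
\tag{4}
$$

In particular, at zero field the energy density of any periodic state exceeds the minimum $e_0$ by at least $h_c|\langle S^z\rangle|$.

**(F2) Loop representation** [9]. For $g>1$ and zero field, the ring Hamiltonian is $-\frac12\sum_jT_j$ up to a constant, where $T_j=|s\rangle\langle s|$ and $|s\rangle=e^{\lambda/2}|10\rangle+e^{-\lambda/2}|01\rangle$ on cells $j,j+1$. Expanding $e^{-\beta K}$ gives rungs that join the world lines into oriented loops. After summing over orientations, a loop has weight $2g$ if it is contractible and $2$ otherwise.

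The loops separate the clusters of two colours of a self-dual random-cluster model with $Q=4g^2$, which is monotone in its boundary conditions. The two infinite-volume measures $\mathbb P_\pm$ that are free for one colour represent ground states $\omega_\pm$. These are limits of ground states of open chains $-\frac12\sum T_j$ of even length. They are translates of each other, and

$$
\omega_\pm(N_j)=\tfrac12\big[1\pm(-1)^jm(g)\big],\qquad m(g)>0 .
$$

**(F3) Cluster decay** [10]. For $Q>4$, the radius of a cluster of the free colour has an exponential tail.

**(F4) Area law** [11]. Finite chains with bounded nearest-neighbour interactions, a unique ground state and a uniform gap have uniformly bounded entanglement entropy.

**(F5) Recovery** [12]. Any tripartite state can be rebuilt from its marginal on $\mathcal{BC}$ by a channel $\mathcal B\to\mathcal{AB}$, with fidelity at least $e^{-I(\mathcal A:\mathcal C|\mathcal B)/2}$.

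## III. Results

**Theorem.** *Fix $U>0$ and $n_{\max}<\infty$.*

*(a) If $\delta\to0$ and $V/4\delta\to g\in(0,\infty)$, then*

$$
\frac{\mu^\pm+1}{\delta}\to g\pm h_c(g),\qquad \frac\Delta\delta\to2h_c(g).
\tag{5}
$$

*(b) If moreover $g>1$, the plateau carries a ground state of period four in which*

$$
\langle n_{2j-1}\rangle,\ \langle n_{2j}\rangle\to\frac{1+(-1)^jm(g)}4,\qquad
\langle B_{2j-1}\rangle\to\frac{1+(-1)^jm(g)}2 .
\tag{6}
$$

*(c) For all $\epsilon,V_0>0$ there are $\delta_0,c>0$ with the following property. If $\delta<\delta_0$ and $(4+\epsilon)\delta\le V\le V_0$, then $\Delta\ge cV$. There is also a period-four ground state at $\rho=1/4$ in which the density and the bond energy both differ by at least $c$ between neighbouring cells.*

We first identify the ground states of the effective chain and prove a general stability statement. We then apply it at fixed $V/t_2$ and at stronger interaction, and finally discuss the role of $U$.

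### A. Ground states of the effective chain

Stability requires that no third phase competes with $\omega_\pm$. Related classifications are known at large anisotropy [13] and for the discrete random-cluster model [14]. We need one for every $g>1$.

**Lemma.** *Let $g>1$ and $|\nu-g|<h_c$. Every number-conserving ground state of (3) with period two is a mixture of $\omega_+$ and $\omega_-$. Both have zero entropy density.*

*Proof.* By (F1) the ground states do not depend on $\nu$ in this range, so we take zero field.

*All loops are finite.* A translation invariant ground state has $\langle S^x\rangle=0$. Otherwise a uniform rotation by a small angle $\theta$ would create a magnetization of order $\theta$ at an energy cost $O(\theta^2)$, contradicting (F1). The energy density in a transverse field $-2\zeta\sum S^x_j$ is therefore $e_0-o(\zeta)$.

Consider a ring of even length $n$ at inverse temperature $\beta$. The transverse field inserts an even number of spin flips on each loop. For given flips, the two spin assignments of the loop have reciprocal weights. A loop of total vertical length $\ell$ thus has weight at least $2\cosh\zeta\ell$. It also has at least its weight at $\zeta=0$, which is at most $2g$. Let $\mathcal L$ be the total length of the loops with $\ell\ge2\zeta^{-1}\ln2g$. In the measure without the field we obtain

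$$
\mathbb E\,e^{\zeta\mathcal L/2}\le Z_\zeta/Z_0 .
$$

Now let $O$ be a local observable that is diagonal in the $N_j$. Add $-\eta\sum_{j\ \rm even}O_j$, with $\eta>0$, to the Hamiltonian at $\zeta=0$. This changes probabilities by a factor of at most $e^{\eta\|O\|n\beta}$, so Jensen's inequality gives

$$
\limsup_{n,\beta\to\infty}\frac{\mathbb E_\eta\mathcal L}{n\beta}\le\frac{2\eta\|O\|+o(\zeta)}{\zeta}.
\tag{7}
$$

By Hölder's inequality for traces, the correlation functions of the rungs are bounded by those of a Poisson process of rate $\|T_j\|/2=g$. Hence the measures have a subsequential local limit $\mathbb P$ as $n,\beta\to\infty$ and then $\eta\to0$. It is a Gibbs measure for $\eta=0$.

Letting $\zeta\to0$ in (7) shows that the loops of $\mathbb P$ have finite vertical length. An infinite loop of finite vertical length would place rungs on infinitely many consecutive bonds within an arbitrarily short time, which the Poisson bound excludes. So all loops are finite.

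*Diagonal observables.* When all loops are finite, at least one colour has no infinite cluster. Condition on this event for a given colour, and reveal the clusters of that colour that are not contained in a large box. The remaining domain has free boundary conditions, and it exhausts the plane as the box grows. By monotonicity, $\mathbb P$ is a mixture of $\mathbb P_+$ and $\mathbb P_-$.

Let $\omega$ be a ground state of period two. The variational principle and convexity in $\eta$ give $\omega(O)\le\mathbb P(O)\le\max_\pm\omega_\pm(O)$. Since $O$ is arbitrary, the law $P$ of the occupation numbers in $\omega$ is a mixture of their laws in $\omega_\pm$.

*Off-diagonal observables.* Let $\pi_j$ swap cells $j$ and $j+1$. It equals $b_j^\dagger b_{j+1}+{\rm H.c.}$ plus a diagonal operator. Purify $\omega$ on an interval $I$ as $\sum_\xi\sqrt{P(\xi)}\,|\xi\rangle|\chi_\xi\rangle$, with unit vectors $\chi_\xi$. Then

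$$
\omega(\pi_j)=\sum_\xi\sqrt{P(\xi)P(\pi_j\xi)}\ {\rm Re}\langle\chi_\xi|\chi_{\pi_j\xi}\rangle
\le F_j(I):=\sum_\xi\sqrt{P(\xi)P(\pi_j\xi)} .
$$

As $I$ grows, $F_j(I)$ decreases to a limit $F_j$. The trial vectors $\sum_\xi\sqrt{P(\xi)}|\xi\rangle$ have the same diagonal energy as $\omega$, and have $\langle\pi_j\rangle\ge F_j$. Minimality of $\omega$ forces $\omega(\pi_j)=F_j$.

The law $P$ is equivalent to its image under $\pi_j$, because in $\mathbb P_\pm$ one can insert a hop just before time zero and its reverse just after. It follows that $\|\chi_\xi-\chi_{\pi\xi}\|\to0$ in probability, first for $\pi=\pi_j$ and then for any product $\pi$ of swaps. Every number-conserving local operator is a sum of such products multiplied by diagonal operators. Hence $P$ determines $\omega$, which must be the corresponding mixture of $\omega_\pm$.

*Entropy.* Expand $e^{-tK}$ for the open chain of even length $n$ in loop diagrams. Closing the top and the bottom with nearest-neighbour pairs gives free boundary conditions for one colour. Any other closure changes the weights by a factor of at most $C_n$. By (F3), for every closure, a cluster of this colour joins bottom to top with probability at most $C_ne^{-ct}$, where $c$ is independent of $n$.

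A diagram without such a cluster is a multiple of $|\alpha\rangle\langle\alpha'|$, where $\alpha$ and $\alpha'$ are products of $|s\rangle$ over noncrossing pairings. Couple an arbitrary bottom closure monotonically to the free one, revealing the clusters attached to the bottom first. This shows that the law of $\alpha$ depends on the bottom closure only up to $C_ne^{-ct}$.

Thus $e^{-tK}$ is within $C_ne^{-ct}\|e^{-tK}\|$ of an operator of rank one. Letting $t\to\infty$ gives a unique ground state with gap at least $c$. By (F4), intervals have bounded entropy in $\omega_\pm$. ∎

### B. Stability of the plateau

Consider chains of finite-dimensional cells with

$$
K_k(\nu)=\sum_j\big(\Lambda_kA_j+w_{k,j}-\nu N_j\big),\qquad\Lambda_k\to\infty,\quad w_k\to w .
$$

Here $A_j\ge0$ acts on cell $j$ and conserves $N_j$. The term $w_{k,j}$ acts on cells $j,j+1$, conserves their total particle number, and moves at most one particle. Let $K_\infty(\nu)$ be the restriction of $\sum_j(w_j-\nu N_j)$ to the kernels of the $A_j$. Write $e_k(\nu)$ and $e_\infty(\nu)$ for the ground state energies per cell.

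**Proposition.** *Suppose that, for all $\nu$ in an open interval $\mathcal I$, the number-conserving period-two ground states of $K_\infty(\nu)$ are the mixtures of two fixed states $\omega_\pm$. Assume that these are translates of each other, have zero entropy density and half a particle per cell, and that $m=\omega_+(N_0-N_1)>0$.*

*Then, on each compact subinterval of $\mathcal I$, $e_k$ is affine with slope $-\frac12$ for all large $k$. Moreover, for $\nu\in\mathcal I$, there are period-two ground states of $K_k(\nu)$ that converge to $\omega_+$.*

*Proof.* Let $\nu_k\to\nu\in\mathcal I$, and write $K=K_k(\nu_k)$ and $e=e_k(\nu_k)$. Constants $C$ do not depend on $k$.

Let $E(M)$ be the lowest eigenvalue of the open chain of $M$ cells, over all particle numbers. Cutting a bond changes it by at most $C$, so $|E(M)-Me|\le C$. Define the excess energy of a state $\phi$ by

$$
X(\phi)=\phi(K)-Me-\liminf_{M'\to\infty}\,[E(M')-M'e].
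$$

For a mixture of chains of different lengths we use the mean length. For each $k$ there are arbitrarily large $M$ such that

- the ground state on $M$ cells has $X\le1/k$, and
- every state on at least $M/2$ cells has $X\ge-1/k$.

We choose such an $M$ after $k$, as large as needed. A state on these $M$ cells is *admissible* if it has a definite particle number and $X\le1$.

We use the two fields

$$
q_x=\sum_{j\le x}\big(N_j-\tfrac12\big),\qquad s_x=(-1)^x(2N_x-1).
$$

A *window* is a real interval $I$. A uniform cell in $I$ is the integer part of a uniform point of $I$, and $q_I,s_I$ are the corresponding averages of the fields. All windows below lie at a distance proportional to $M$ from the ends. The symbol $\varepsilon_R$ denotes any error with $\lim_{R\to\infty}\limsup_{k\to\infty}|\varepsilon_R|=0$, uniformly in the states and windows.

**Step 1: local limits.** In an admissible state, any $n$ consecutive cells have energy at most $ne+C$. This follows by cutting them out and bounding the other two pieces from below.

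Average admissible states over the even translates in windows whose length diverges with $k$. Any limit is supported on $\ker A_j$, because $\Lambda_k\to\infty$. Its energy is at most $\liminf e_k$, while $e_k\le e_\infty+o(1)$ by the variational principle. So the limit is a ground state of $K_\infty$, and hence a mixture of $\omega_\pm$. Averaging over all translates gives $\bar\omega=(\omega_++\omega_-)/2$.

The same argument applies to periodic ground states of $K_k$, and shows that $e_k\to e_\infty$ at every chemical potential.

**Step 2: splicing.** Let $\phi,\phi'$ be admissible, and let $x,x'$ be uniform cells in windows of length at least $R$. We construct a state on the cells $\le x$ of $\phi$, followed by the cells $>x'$ of $\phi'$. It reproduces both marginals exactly, and the two cells at the junction are within $\varepsilon_R$ of $\bar\omega$. The construction adapts the merging of quantum Markov chains [15].

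In $\phi$, let $\mathcal B$ be the $b$ cells ending at $x$, let $\mathcal C$ be cell $x+1$, and let $\mathcal D$ be the next $b$ cells. Let $\mathcal A$ consist of the cells to the left of $\mathcal B$ together with the value of $x$. Weak monotonicity of entropy gives

$$
I(\mathcal A:\mathcal C|\mathcal B)\le S(\mathcal C|\mathcal B)+S(\mathcal C|\mathcal D).
$$

By Step 1, as $k,R\to\infty$ the right side tends to $2(S_{b+1}-S_b)$, where $S_b$ is the entropy of $b$ cells in $\bar\omega$. This tends to zero as $b\to\infty$, since the entropy density vanishes.

Apply the recovery channel (F5) for $\phi$ to the $b$ cells of $\phi'$ ending at $x'$, discarding the cells to their left. By Step 1, $\phi$ and $\phi'$ nearly agree on $\mathcal{BC}$. The resulting state $\tau$ is therefore $\varepsilon_R$-close to $\phi$ on $\mathcal{ABC}$ in trace norm, and it has the exact right marginal.

To correct the left marginal we follow Ref. [16]. Put

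$$
\varrho=\phi_{\mathcal{AB}},\qquad\Theta=(\tau_{\mathcal{AB}}-\varrho)_+,\qquad\Gamma=\varrho^{1/2}(\varrho+\Theta)^{-1/2}.
$$

Then $\Gamma$ is a contraction, and both marginals of $\Gamma\tau\Gamma^\dagger$ lie below their targets. Also

$$
1-{\rm Re\,Tr}\,\Gamma\tau\le{\rm Tr}(\varrho+\Theta)-{\rm Tr}\,\varrho^{1/2}(\varrho+\Theta)^{1/2}\le{\rm Tr}\,\Theta ,
$$

so $\Gamma\tau\Gamma^\dagger$ is $\varepsilon_R$-close to $\tau$. Add the tensor product of the two marginal deficits, divided by their common trace. This restores both marginals. Finally, measure the lengths of the two parts, which changes neither the marginals nor the junction.

We used the admissibility of $\phi'$ only through its marginal on the cells up to $x'+1$.

**Step 3: low-energy states carry no localized charge.** Fix $\gamma>0$ with $\nu\pm\gamma\in\mathcal I$. Choose integers $W_k\to\infty$ so slowly that

$$
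W_k\,\big|e_k(\nu_k\pm\gamma)-e\pm\gamma/2\big|\to0 .
\tag{8}
$$

We claim that, for admissible $\phi$ and windows $I,J$ of length at least $R$ inside an interval of length $W_k$,

$$
\gamma\,|\phi(q_J-q_I)|\le2X(\phi)+\varepsilon_R .
\tag{9}
$$

First suppose that $J$ lies strictly to the right of $I$, at a distance between $2$ and $O(W_k)$. Take uniform $x\in I$ and $x'\in J$. The piece $x<j\le x'$ has mean length $\ell=O(W_k)$ and mean particle number $\ell/2+d$, where $d=\phi(q_J-q_I)$. Let $\mathcal E$ be the mean of

$$
\sum_{x<j\le x'}(\Lambda_kA_j+w_{k,j}-\nu_kN_j-e).
$$

Remove the piece by splicing the cells $\le x$ to the cells $>x'$. The new state has excess energy $X(\phi)-\mathcal E+\varepsilon_R$, which is at least $-1/k$. Hence $\mathcal E\le X(\phi)+\varepsilon_R$.

Next, repeat the piece. Set $\Phi_1=\phi$, and obtain $\Phi_{l+1}$ by splicing the cells $\le x'$ of $\phi$ to the cells $>x$ of $\Phi_l$. Step 2 applies each time, because the left marginal is exact. Each repetition adds mean length $\ell$, particle number $\ell/2+d$ and energy $\ell e+\mathcal E+\varepsilon_R$.

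Apply the variational principle to $\Phi_l$ at chemical potentials $\nu_k\pm\gamma$, and let $l\to\infty$. This gives

$$
\ell e+\mathcal E+\varepsilon_R\mp\gamma(\ell/2+d)\ \ge\ \ell\,e_k(\nu_k\pm\gamma).
$$

By (8), $\gamma|d|\le\mathcal E+\varepsilon_R\le X(\phi)+\varepsilon_R$. For general $I$ and $J$, compare each with a third window to their right. This proves (9).

**Step 4: averages can be measured cheaply.** Let $F$ be $q_I$ or $s_I$, with $|I|=n$. Take $f(u)=\cos(\pi u/2)$ on $[-1,1]$ and zero elsewhere. Measure with the operators $\sigma^{-1/2}f((F-r)/\sigma)$, $r\in\mathbb R$. After the outcome $r$, the state is supported on $|F-r|\le\sigma$.

These operators commute with all of $K$ except the hopping between cells. On averaging over $r$, a hop that changes $F$ by $d$ is multiplied by

$$
\int f(u)f(u+d/\sigma)\,du=1-O(d^2/\sigma^2).
$$

Only $O(n)$ bonds change $F$, each by $O(1/n)$. The mean energy increase is therefore at most $C/(n\sigma^2)$.

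We take $\sigma=n^{-1/4}$. To *sharpen* $F$ means to select an outcome whose energy increase is at most $Cn^{-1/2}$. All these measurements commute, so earlier support constraints persist.

**Step 5: descent to a short window.** Let $u$ be $q$ or $s$, and suppose that the state is supported on $|u_I-a|\le\eta$, with $|I|=2n$. Sharpen $u$ on both halves of $I$. If the two outcomes lie on the same side of $a$, one half has $|u-a|\le\eta+2\sigma$.

Otherwise, bisect over the position of a subwindow of length $n$. Sharpen at each step, and keep two positions whose outcomes lie on opposite sides of $a$. The window average is Lipschitz in the position, with constant $C$. After $O(\ln n)$ steps the two averages differ by at most $\sigma$, so one of them is within $3\sigma$ of $a$.

In both cases we have halved the window, at an energy cost $Cn^{-1/2}\ln n$ and with an extra error $3n^{-1/4}$. These are summable over dyadic $n$. Starting from $W_k$ times any power of two, we reach length $W_k$ with total cost and error $o(1)$ as $k\to\infty$.

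**Step 6: the short window is in one phase.** Suppose that $\phi_k$ is admissible with $X(\phi_k)\to0$. Suppose also that it is supported on $|q_J-a_k|\le o(1)$ for a window $J$ of length $W_k$. Pass to a subsequence along which $e^{2\pi ia_k}\to z$ and the even averages over $J$ converge to $p\,\omega_++(1-p)\,\omega_-$.

For integers $x,R$ with $I=[x,x+R]\subset J$, measure $q_I$ as in Step 4. By Markov's inequality, the resulting state has $X\le R^{-1/4}$ with probability $1-\varepsilon_R$. For these outcomes, (9) gives $|r-a_k|\le\varepsilon_R$. The measurement does not change the distribution of $q_I$, so

$$
\phi_k(e^{2\pi iq_I})=z+\varepsilon_R .
$$

Since $q_x\in\mathbb Z+x/2$, we have $e^{2\pi iq_I}=(-1)^xZ_x$, where $Z_x=e^{2\pi i(q_I-q_x)}$ is a local Lieb-Schultz-Mattis twist operator [17]. Put $z_R=\frac12\omega_+(Z_0-Z_1)$. As $\omega_\pm$ are translates of each other, averaging over $x$ gives

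$$
z=(2p-1)\,z_R+\varepsilon_R .
$$

Now $|z|=1$ and $|z_R|\le1$. Therefore

$$
p\in\{0,1\},\qquad z^2=\lim_{R\to\infty}z_R^2 .
\tag{10}
$$

The last limit depends only on $\omega_+$.

**Step 7: the plateau.** Suppose that the first assertion fails for infinitely many $k$. By concavity we can choose $\nu_k$ in the compact subinterval at which $e_k$ is differentiable with slope different from $-\frac12$. We pass to a subsequence on which $\nu_k$ converges. At fixed $k$, the ground state then has $q_M/M$ tending to a nonzero number as $M\to\infty$.

Take a window whose length is $W_k$ times a power of two and is a sufficiently small fraction of $M$. Near the left end its average $q_I$ is a small fraction of $q_M$. Near the right end it is close to $q_M$. Bisection finds a position where $q_I$ is within $o(1)$ of any prescribed value $a_k$ with $|a_k-q_M/2|\le1$. Step 5 then produces the situation of Step 6.

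Choosing $a_k\in\mathbb Z$ gives $z^2=1$, while choosing $a_k\in\mathbb Z+\frac14$ gives $z^2=-1$. This contradicts (10).

**Step 8: the order.** Let $m_k$ be the maximum of $\langle N_0-N_1\rangle$ over period-two ground states of $K_k(\nu)$. Start from the ground state on $M$ cells. Sharpen $s_I$ on a central window of length between $M/8$ and $M/4$, chosen as $W_k$ times a power of two.

At fixed $k$, the even averages of the resulting states converge, along subsequences of $M$, to ground states of $K_k$. For large $M$ the outcome therefore satisfies $|r|\le m_k+1/k$.

Follow this value of $s$ down to a window $J$ of length $W_k$ by Step 5, and then sharpen $q_J$. By (10), every limit of the even averages over $J$ is $\omega_+$ or $\omega_-$, where $s$ has mean $\pm m$. Hence $\liminf m_k\ge m$.

The maximizing states can be taken number-conserving, by averaging over the global phase. By Step 1 their limits are mixtures of $\omega_\pm$, and $\langle N_0-N_1\rangle\ge m$ leaves only $\omega_+$. ∎

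### C. Fixed ratio $V/t_2$

Equation (2) has the form required in Sec. III B, with $\Lambda=1/\delta$ and $K_\infty=K_{\rm XXZ}$. The concave functions $e_k$ converge to $e_\infty$ for every $g$. By (F1), the density therefore exceeds $1/4$ for fixed $\nu>g+h_c$ and small $\delta$. Likewise it is below $1/4$ for $\nu<g-h_c$. This proves (a) for $g\le1$, and gives the outer bounds on the plateau for $g>1$.

For $g>1$, the Lemma verifies the hypotheses of the Proposition on $\mathcal I=(g-h_c,g+h_c)$. This gives the matching inner bounds, and ground states converging to $\omega_+$. On $\ker A_j$, the operators $n_{2j-1}$ and $n_{2j}$ compress to $N_j/2$, and $B_{2j-1}$ compresses to $N_j$. Equation (6) follows, and (a) and (b) are proved.

Poisson summation in (4) gives the onset of the gap:

$$
\lim_{\delta\to0}\frac{\Delta}{t_2}\sim8\pi\exp\left[-\frac{\pi^2}{\sqrt{2(V/t_2-4)}}\right]\qquad\text{as } V/t_2\downarrow4 .
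$$

This is the BKT form, with all constants determined. The amplitude $m(g)$ in (6) is the XXZ staggered magnetization, for which Baxter obtained $\prod_{n\ge1}\tanh^2n\lambda$ [18]. At $\delta=0.1$ the asymptotic threshold is $V=0.40$, close to the DMRG value $0.42$ of Ref. [3].

### D. Stronger interaction

To prove (c), take any sequence in the stated range with $\delta\to0$. It suffices to find a subsequence along which $\Delta/V$ and both modulations stay bounded away from zero. There are three cases.

1. **$V/4\delta\to g<\infty$.** Then $g>1$, and (a) and (b) apply.

2. **$V/\delta\to\infty$ and $V\to0$.** Divide $H-\mu N$ by $V$, and put $\mu=-1+V\nu$ and $\Lambda=1/V$. Then $K_\infty=\sum_j(\frac14N_jN_{j+1}-\nu N_j)$. For $0<\nu<\frac12$ its ground states are the mixtures of the two alternating product states. The Proposition applies with $m=1$.

3. **$V\to V_*>0$.** Put $\mu=-1+\nu$, and absorb the $A_j$ into $w$, so that the Proposition is used without a diverging term. Then $K_\infty=\sum_j[Y_j-\frac\nu2(N_j+N_{j+1})]$, where

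$$
Y_j=\tfrac12(A_j+A_{j+1})+V_*\big[\tfrac12n_{2j-1}n_{2j}+n_{2j}n_{2j+1}+\tfrac12n_{2j+1}n_{2j+2}\big]\ge0 .
$$

In the third case, the kernel of $Y_j$ is spanned by $|00\rangle$, $|01\rangle$ and $|10\rangle$. For small $\nu>0$, each term of $K_\infty$ is thus minimized exactly on the span of $|01\rangle$ and $|10\rangle$. The ground states are again the mixtures of the alternating product states, and the Proposition applies with $m=1$. This completes the proof of the Theorem. ∎

### E. Finite onsite interaction

The onsite interaction enters only through $A_j$, whose kernel is the same for every $U>0$ and every cutoff. The threshold and the limits (5) and (6) are therefore independent of both, although $\delta_0$ may depend on them. This accounts for the weak dependence on $U$ observed in Ref. [3]. For softcore bosons at $U=0$, the kernel contains states with several bosons, and our theorem does not apply.

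## IV. Conclusions

We have proved that the quarter-filled dimerized chain is a BODW insulator for every ratio $V/t_2>4$, once the dimerization is strong enough. The plateau edges, the gap and both modulations converge to their XXZ values. The constant $4$ is sharp in the sense that the gap is of order $t_2$ above it and is $o(t_2)$ at or below it.

Two questions remain open. We have not shown that the gap vanishes exactly for $V<4t_2$ at small nonzero $t_2$, which would require establishing the superfluid phase. Our compactness argument also gives no numerical value for $\delta_0$, so the comparison with the DMRG data at $\delta=0.1$ is not part of the theorem.

The stability proposition uses only the ground states of the limiting chain. It therefore also applies to weak finite-range corrections that can be written as neighbouring-cell density interactions, and it may be useful for the spin ladders of Ref. [5].
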